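\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\PP{\mathbb P}\def\RP{\mathbb{RP}}
\def\Sym{\operatorname{Sym}}\def\slk{\operatorname{sl}}

\title{Topology of almost maximally writhed real algebraic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The encomplexed writhe $w$ of a real algebraic knot of degree $d$ in $\RP^3$ is at most $N_d=(d-1)(d-2)/2$. Mikhalkin and Orevkov proved that only a projective torus knot attains this bound. We study the knots below the maximum. A rational knot with $w\ge N_d-2d+36$ is transverse to a linear contact structure and is joined to that torus knot by a cobordism of genus $d-1+(N_d-w)/2$. There is a version for links of positive genus. The range of transversality is optimal up to the additive constant, and the genus bound has the optimal order in $d$. Cobordism cannot be replaced by isotopy: at least $c\,2^d/d^3$ knot types have $w=N_d-2$.
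\end{abstract}

\maketitle

\section*{Introduction}

Let $A\subset\PP^3$ be a smooth irreducible complex curve of degree $d$ and genus $g$ defined over $\R$. Its real locus $K$, when non-empty, is a \emph{real algebraic link}. It is a \emph{knot} if it is connected, and it is \emph{rational} if $g=0$. We fix an orientation of $K$. We write $f$ for a local holomorphic lift of $A$ to $\C^4$, with $f(\bar x)=\overline{f(x)}$.

The projection of $A$ from a generic real point has $N_d-g$ nodes, where $N_d=(d-1)(d-2)/2$. A real node with preimages $x,y$ is either a \emph{crossing} ($x,y\in K$) or \emph{solitary} ($y=\bar x$). Give it the sign of
\begin{equation}\label{sign}
\det\big(f(x),f'(x),f(y),f'(y)\big),
\end{equation}
using positively oriented local parameters in the first case and conjugate ones in the second. The sum of these signs is Viro's \emph{encomplexed writhe} $w$; see \cite{V}, and \cite{AK} for an algebraic treatment of the signs. It does not depend on the projection. For links it is the invariant called $w_\lambda$ in \cite{MO2}. We define an integer $\kappa\ge0$ by
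$$w=N_d-g-2\kappa .$$

Identify $\R^4$ with $\C^2$, and let $\tilde K\subset S^3$ be the preimage of $K$. For $p\equiv q \bmod 2$, let $T_{proj}(p,q)\subset\RP^3$ be the image of the torus link $T(p,q)$. Thus $T_{proj}(d,d)$ is the \emph{Hopf link} of $d$ lines. The complex tangencies to $S^3$ define the standard contact structure on $\RP^3$. Its images under projective transformations are the \emph{linear} contact structures. We denote by $\slk$ the self-linking number of a transverse link in $S^3$.

Mikhalkin and Orevkov \cite{MO1} proved that $w=N_d$ forces $K$ to be isotopic to $T_{proj}(d,d-2)$. They later proved the converse, and classified the non-planar links with $\kappa=0$ up to isotopy \cite{MO2} and up to rigid isotopy \cite{MO3}. For $\kappa>0$ there are classifications in degree at most $6$, see \cite{Bj,MO0}. Our main result allows $\kappa$ to be almost as large as $d$.

\begin{theorem}\label{main}
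Suppose that $g+\kappa\le d-18$. For rational knots this means $w\ge N_d-2d+36$. Then:
\begin{itemize}
\item[(a)] $K$ divides $A$ into two halves and is oriented as the boundary of one of them. After an orientation-preserving projective transformation, $K$ is positively transverse to the standard contact structure.
\item[(b)] The transformation can be chosen so that $\slk(\tilde K)=2w-d$.
\item[(c)] A half of $A$ with $d$ disks removed can be immersed in $\RP^3\times[0,1]$ as an oriented cobordism between $K$ and $T_{proj}(d,d)$ whose only singularities are exactly $\kappa$ transverse double points.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cob}
A knot as in Theorem \ref{main} is joined to $T_{proj}(d,d-2)$ by a smoothly embedded oriented cobordism in $\RP^3\times[0,1]$ of genus $d-1+(N_d-w)/2$. Every diagram in $\RP^2$ of a knot isotopic to it has more than $w-d/2$ crossings.
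\end{corollary}

\begin{proof}
Resolving the double points in (c) gives an embedded surface of Euler characteristic $1-g-d-2\kappa$. The Hopf link is turned into $T_{proj}(d,d-2)$ by $d-1$ oriented band moves (see Section 3). The composite cobordism is connected and has Euler characteristic $2-2d-(N_d-w)$.

A diagram with $c$ crossings lifts to a diagram of $\tilde K$ with $2c$ crossings. Seifert's algorithm, Bennequin's inequality \cite{Be} and (b) give $2w-d<2c$.
\end{proof}

For $\kappa=0$ the isotopy classification of \cite{MO1,MO2} says more than Corollary \ref{cob}. The next theorem shows that uniqueness fails badly at the very next value of $w$, and that the term linear in $d$ is needed in Corollary \ref{cob}.

\begin{theorem}\label{many}
{\rm(a)} For each $a\ge2$ there is $c_a>0$ such that, for large $d$, rational knots of degree $d$ with $w=N_d-a(a-1)$ realize at least $c_a\,a^d/d^3$ isotopy types. In particular, at least $c_2\,2^d/d^3$ types have $w=N_d-2$.

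{\rm(b)} For large $d$ there is a rational knot of degree $d$ with $w=N_d-2$ such that every connected embedded oriented cobordism between it and $T_{proj}(d,d-2)$ has genus at least $d/4-O(1)$.
\end{theorem}

For comparison, a sentence commented out in the arXiv source of \cite{MO1} announces $[d/2]-1$ types with $w=N_d-2$.

The range in Theorem \ref{main} is optimal up to the additive constant:

\begin{proposition}\label{range}
For large $d$ there is a rational knot of degree $d$ with $w\ge N_d-2d-O(1)$ which is transverse to no linear contact structure.
\end{proposition}

We do not classify the knots with $w=N_d-2$, and we leave open the following two statements.

\begin{conjecture}
Rational knots of degree $d$ with $w=N_d-2$ realize $2^{d+o(d)}$ isotopy types.
\end{conjecture}

\begin{conjecture}
Every real algebraic knot is joined to $T_{proj}(d,d-2)$ by a cobordism of genus $O(d+N_d-w)$.
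\end{conjecture}

The proof of Theorem \ref{main} starts from the fact, due to Agostini and Kummer \cite{AK}, that $w$ is a signature. We derive the version we need from the Bezoutians of Shamovich and Vinnikov \cite{SV}. The main new steps are Lemma \ref{sum} and Proposition \ref{form}. Part (c) follows the method of cutting holomorphic curves by spheres, as in Rudolph's work \cite{R}. A different framing was compared with $w$ in \cite{MO4}.

\section{Almost maximally writhed links are transverse (proof of Theorem 1(a))}

Throughout this section $g+\kappa\le d-18$. In particular $g<N_d$, so $A$ is not planar. The form $\langle\xi,\eta\rangle=\xi\wedge\eta$ on $\Lambda=\bigwedge^2\R^4$ has signature $(3,3)$. We extend it bilinearly to $\Lambda_\C$.

For a line bundle $M$ on $A$, let $\bar M$ be its conjugate under the real structure. Call $M$ \emph{admissible} if $H^0(M)=H^1(M)=0$ and there is given an isomorphism $M\otimes\bar M\cong T^*A$, compatible with conjugation, such that $m\bar m\ge0$ along $K$ for local sections $m$.

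\begin{lemma}\label{adm}
Admissible bundles exist. If $K$ is the oriented boundary of a half of $A$, there is one defined over $\R$.
\end{lemma}

\begin{proof}
By Weierstrass approximation, there is a real meromorphic $1$-form which is finite and positive along $K$. Its divisor is $D+\bar D$ with $\deg D=g-1$. Suppose that $h^0(D)=r>0$. For general $z$ we have $h^0(D-\bar z)=r-1$, so $h^0(\bar D+\bar z)=r$ by Riemann--Roch. Hence $|\bar D+\bar z|=|\bar D|+\bar z$ and $h^0(\bar D+\bar z-z)=r-1$. Replacing $D$ by $D+z-\bar z$ therefore lowers $h^0(D)$ and preserves $D+\bar D$. After $r$ steps, $\mathcal O(D)$ is admissible.

The second claim is classical, cf.\ \cite{F}. Take a square root of $T^*A$ on the closed half. Along $K$, its vectors with non-negative square form a real line subbundle. Schwarz reflection in this subbundle gives a real square root $M$ on $A$. The square of a real section of $M$ is a holomorphic form which is non-negative on $K$, so it vanishes by Stokes' theorem. Thus $H^0(M)=0$, and $H^1(M)=0$ because $\deg M=g-1$.
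\end{proof}

Fix an admissible $M$, and let $\Delta\subset A\times A$ be the diagonal. The bundle $M\boxtimes\bar M$ has no cohomology, and $(M\boxtimes\bar M)(\Delta)$ is trivial on $\Delta$. So the latter has a unique section $S(x,y)$ with principal part $1/(t(y)-t(x))$ in frames whose product is $dt$. This is the Cauchy kernel. By uniqueness, $\overline{S(x,\bar y)}=-S(y,\bar x)$.

Let $E$ be the dual of the $d$-dimensional space $H^0(M(1))$. It is spanned by the evaluation functionals $e_x$, $x\in A$, which are defined up to scalars. The section $S(x,y)\,f(x)\wedge f(y)$ has no pole. By the K\"unneth formula it defines a map $\beta:E\times E\to\Lambda_\C$, linear in the first argument and antilinear in the second, such that
$$\beta(e_x,e_y)=S(x,\bar y)\,f(x)\wedge f(\bar y),\qquad \beta(v,u)=\overline{\beta(u,v)}.$$
On the diagonal we get
\begin{equation}\label{diag}
\beta(e_x,e_{\bar x})=c\,f(x)\wedge f'(x),\qquad c\ne0,
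\end{equation}
and $c>0$ if $x\in K$. Put $b(v)=\beta(v,v)\in\Lambda$. Define a Hermitian form $Q$ on $\Sym^2E$ by
$$Q(uv,u'v')=\langle\beta(u,u'),\beta(v,v')\rangle+\langle\beta(u,v'),\beta(v,u')\rangle .$$

\begin{lemma}\label{index}
Every $e_x^2$ lies in the kernel of $Q$, and $Q$ is positive definite on a subspace of dimension $N_d-g-\kappa$.
\end{lemma}

\begin{proof}
All the $\beta(e_x,u)$ lie in the isotropic space $f(x)\wedge\C^4$. This proves the first claim.

Consider the vectors $e_xe_y$, where $\{x,y\}$ runs over the nodes of a generic real projection. If $\{x,y\}$ and $\{\bar x',\bar y'\}$ are different nodes, then $Q(e_xe_y,e_{x'}e_{y'})$ is a multiple of $\det(f(x),f(y),f(\bar x'),f(\bar y'))$. This vanishes, because the two secants meet at the center of projection.

By \eqref{diag}, $Q(e_xe_y,e_{\bar x}e_{\bar y})$ is a non-zero multiple of \eqref{sign}, and a positive multiple if the node is real. The determinant \eqref{sign} is non-zero since the projected branches are transverse. So the Gram matrix is block diagonal. Each real node gives an entry of its own sign, and each pair of conjugate nodes gives a block of signature $(1,1)$. The matrix is thus non-degenerate, of size $N_d-g$ and signature $w$.
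\end{proof}

\begin{lemma}\label{dim}
Let $Z\subset E$ be a subspace of dimension $r<d$. If $Q\le0$ on a subspace $U\subset Z\cdot E$, then $\dim U\le g+\kappa+2r$.
\end{lemma}

\begin{proof}
Let $R$ be the span of the $e_x^2$. By Lemma \ref{index}, $Q\le0$ on $U+R$, and
$$\dim(U+R)\le\tbinom{d+1}2-(N_d-g-\kappa)=2d-1+g+\kappa.$$
Let $W\subset H^0(M(1))$ be the annihilator of $Z$. Restriction of functionals to $\Sym^2W$ kills $U$. It maps $R$ onto the dual of the space $W\cdot W\subset H^0(M^2(2))$. Elements of $W$ have $d-r$ different orders of vanishing at a given point, so their products have at least $2(d-r)-1$. Hence $\dim(U+R)\ge\dim U+2(d-r)-1$.
\end{proof}

Call $\eta\in\Lambda$ \emph{opposing} if $\langle\eta,b(u)\rangle\le0$ for all $u\in E$. Note that $0$ is opposing.

\begin{lemma}\label{single}
If $v\ne0$, then $b(v)$ is not opposing. Moreover, $K$ is the oriented boundary of a half of $A$.
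\end{lemma}

\begin{proof}
We have
$$Q(vu,vu)=\langle b(v),b(u)\rangle+\langle\beta(u,v),\overline{\beta(u,v)}\rangle .$$
The second term is non-positive for $u$ in a subspace of codimension at most $3$. If $b(v)$ were opposing, Lemma \ref{dim} would give $d-3\le g+\kappa+2$, which is false.

By \eqref{diag}, $e_z\ne0$. Hence $b(e_z)\ne0$, and $S(z,\bar z)\ne0$ on $A\setminus K$. In conjugate frames $S(z,\bar z)$ is purely imaginary, and the sign of its imaginary part does not depend on the frame. Near $K$ it behaves like $1/(\bar t-t)$. So this sign is locally constant on $A\setminus K$, positive on the left of $K$, and negative on the right.
\end{proof}

By Lemmas \ref{adm} and \ref{single}, we may now take $M$ to be real. Then $S$ is real and antisymmetric, so $\beta$ is the sesquilinear extension of a real symmetric map. Consequently
\begin{equation}\label{real}
\beta(\bar u,\bar v)=\beta(v,u),\qquad b(v)=b(\operatorname{Re}v)+b(\operatorname{Im}v).
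\end{equation}

\begin{lemma}\label{sum}
A sum $\eta=\sum b(v_i)$ in which not all $v_i$ vanish is not opposing.
\end{lemma}

\begin{proof}
We first reduce to two summands by a standard argument, cf.\ \cite{Ba}. By \eqref{real}, we may assume that the $v_i$ are real. Then $\eta$ depends linearly on the positive semidefinite matrix $P=\sum v_iv_i^T$. If $P$ has rank at least $4$, the symmetric matrices supported on its image form a space of dimension at least $10$. So we can move $P$ along a line in that space, keeping its trace and $\eta$ fixed, until the rank drops. We arrive at three real vectors or fewer, and \eqref{real} gives $\eta=b(v_1)+b(v_2)$ with complex $v_1,v_2$, not both zero. By Lemma \ref{single}, we may assume that they are linearly independent.

Suppose that $\eta$ is opposing. Pull $Q$ back by the map
$$\mu:E\oplus E\to\Sym^2E,\qquad \mu(u_1,u_2)=v_1u_1+v_2u_2,$$
whose kernel has dimension $1$. The pull-back is $Q_1+Q_2$, where
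$$Q_1=\sum_{i,j}\langle\beta(v_i,v_j),\beta(u_i,u_j)\rangle,\qquad
Q_2=\sum_{i,j}\langle y_{ij},\overline{y_{ji}}\rangle,\qquad y_{ij}=\beta(u_i,v_j).$$
Put $J(u_1,u_2)=(-\bar u_2,\bar u_1)$. By \eqref{real}, the terms with $i\ne j$ in $Q_1$ change sign under $J$. Therefore
$$Q_1(u)+Q_1(Ju)=\langle\eta,\,b(u_1)+b(u_2)\rangle\le0 .$$
Thus $J$ takes every $Q_1$-positive definite subspace to a negative definite one of the same dimension. So the positive index of $Q_1$ is at most $d$, and $Q_1\le0$ on a subspace of dimension $d$.

As a form in the $24$ coordinates of the $y_{ij}$, $Q_2$ has signature $(12,12)$. Hence $Q_1+Q_2\le0$ on a subspace of dimension $d-12$. Applying Lemma \ref{dim} to its image under $\mu$, we get $d-13\le g+\kappa+4$. This contradicts $g+\kappa\le d-18$.
\end{proof}

\begin{proposition}\label{form}
There is a non-empty open set of $2$-forms $\Omega$ on $\R^4$ such that $\Omega\wedge\Omega>0$, $\Omega(f,f')>0$ on $K$, and $\Omega(f,\bar f)\ne0$ on $A\setminus K$.
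\end{proposition}

\begin{proof}
Let $B$ be the convex hull of the image under $b$ of a unit sphere of $E$. It is compact, and $0\notin B$ by Lemma \ref{sum}. It spans $\Lambda$, since the $f(x)\wedge f(y)$ span $\Lambda_\C$. Therefore the cone
$$\mathcal H=\{\xi\in\Lambda:\ \langle\xi,\eta\rangle\ge0\text{ for all }\eta\in B\}$$
has non-empty interior and a compact convex base $\mathcal H_1$, and its dual cone is $\R_{\ge0}B$.

Let $\xi$ maximize $\langle\xi,\xi\rangle$ on $\mathcal H_1$. Differentiating along segments gives $\langle\xi,\xi'\rangle\le\langle\xi,\xi\rangle$ for all $\xi'\in\mathcal H_1$. If $\langle\xi,\xi\rangle\le0$, then $-\xi$ is a non-zero element of $\R_{\ge0}B$. It is opposing because $\xi\in\mathcal H$, contrary to Lemma \ref{sum}.

So $\langle\xi,\xi\rangle>0$, and the same inequality holds on a non-empty open subset of the interior of $\mathcal H$. For $\xi$ in that subset, put $\Omega(p,p')=\langle\xi,p\wedge p'\rangle$. Then $\Omega\wedge\Omega>0$. The other two properties follow from $\langle\xi,b(e_z)\rangle>0$ for $z\in A$.
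\end{proof}

Choose positively oriented coordinates in which such a form is
$$\Omega=dX_1\wedge dY_1+dX_2\wedge dY_2.$$
The standard contact form at $p\in S^3$ is $\Omega(p,\cdot)$. Together with Lemma \ref{single}, this proves Theorem \ref{main}(a).

\section{A holomorphic cobordism to the Hopf link (proof of Theorem 1(b),(c))}

Consider the following functions on $\C^4$:
$$\zeta_j=X_j+iY_j,\qquad\zeta'_j=X_j-iY_j,\qquad q=\zeta_1\zeta_1'+\zeta_2\zeta_2'=\sum(X_j^2+Y_j^2).$$
The map $\zeta=(\zeta_1,\zeta_2)$ identifies $\R^4$ with $\C^2$.

By the openness in Proposition \ref{form}, we may perturb the coordinates so that the quadric $q=0$ is generic. It is then transverse to $A$. It also contains no secant of $A$, since secants depend on two parameters and each imposes three conditions on a quadric.

Along $A$ we have $|\zeta|^2-|\zeta'|^2=-2i\,\Omega(f,\bar f)$. This does not vanish off $K$, and near $K$ it has the sign of $-\operatorname{Im}t$. Let $A_+$ be the closure of the half where it is positive. Then $\partial A_+=-K$ as oriented curves, $q$ has $d$ zeros on $A_+$, and
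\begin{equation}\label{ineq}
|q|\le|\zeta|\,|\zeta'|<|\zeta|^2\quad\text{on }A_+\setminus K.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(b)]
For $z\in A_+\setminus K$, let $\ell_z=\{cf(z)+\overline{cf(z)}:c\in\C\}\subset\R^4$, oriented by the coordinate $c$. This family of planes extends continuously to $K$, where $\ell_z$ is spanned by $f$ and $f'$. Let $\nu_z\subset\C^2=\R^4$ be the complex line orthogonal to $\zeta(z)$.

The Hermitian product of $cf+\overline{cf}$ with $\zeta(z)$ equals $c|\zeta|^2+\bar c\bar q$. By \eqref{ineq}, this is an orientation-preserving isomorphism in $c$. So $\R^4=\ell_z\oplus\nu_z$ as oriented spaces. The sum is also direct on $K$, by transversality.

Fix a generic $p\in\R^4$. Write $w=w_{cr}+w_{sol}$ for the contributions of the crossings and of the solitary nodes of the projection from $p$. Let $p_z$ be the component of $p$ in $\nu_z$, and set
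$$s(z)=\det\nolimits_\C(\zeta(z),p_z).$$
This is a continuous section of $\mathcal O(1)$ over $A_+$. It vanishes exactly when $p\in\ell_z$, which happens once for each solitary node.

At such a point, take a local parameter $t$ and scale $f$ so that $p=f(0)+\overline{f(0)}$. Modulo $\ell_t$ we have $p\equiv-2\operatorname{Re}(tf'(0))+O(|t|^2)$. Hence the index of the zero is the sign of
$$\det(\operatorname{Re}f,\operatorname{Im}f,\operatorname{Re}f',\operatorname{Im}f')=\tfrac14\det(f,f',\bar f,\bar f'),$$
which is the sign of the node. Since $\partial A_+=-K$, the function $s^2/q$ has winding number $d-2w_{sol}$ along $K$.

Now evaluate $s$ at the unit vectors $\zeta\in\tilde K$. There $q=1$, so $s$ has winding number $d-2w_{sol}$ along $\tilde K$. Moreover $p_z=s\cdot(-\bar\zeta_2,\bar\zeta_1)$. Pushing $\tilde K$ along $(-\bar\zeta_2,\bar\zeta_1)$ gives the linking number $\slk(\tilde K)$. Pushing it along $p_z$ gives the writhe $2w_{cr}$ of the lifted diagram. Therefore
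$$2w_{cr}-\slk(\tilde K)=d-2w_{sol}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Consider the holomorphic map
$$\Psi=\pm\zeta/\sqrt q:\ A_+\setminus\{q=0\}\longrightarrow(\C^2\setminus0)/\pm1 .$$
On $K$ it is the inclusion $K\subset S^3/\pm1$. Elsewhere $|\Psi|>1$ by \eqref{ineq}. Since $K$ is transverse, $\Psi$ is an embedding near $K$, transverse to the unit sphere. In particular, $\Psi$ is generically injective.

The ratios $(\zeta_1:\zeta_2)$ at the $d$ punctures are distinct, for otherwise the line through two punctures would lie on the quadric. So the ends of the image are asymptotic to $d$ distinct complex lines. For large $\rho$, the surface $\Sigma=\{1\le|\Psi|\le\rho\}$ is $A_+$ with $d$ disks removed, and its outer boundary is mapped onto a link transversely isotopic to $T_{proj}(d,d)$. Small local perturbations at the singular points give an immersion with $n$ positive transverse double points. It remains to find $n$.

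Lift to $\C^2$ and push the lifted surface $\tilde\Sigma$ along the field $(-\bar\zeta_2,\bar\zeta_1)$. The intersection number of the two copies is $\slk(T(d,d))-\slk(\tilde K)$. It also equals $4n$ plus the relative Euler number of the normal bundle. The form $d\zeta_1\wedge d\zeta_2$ identifies the normal bundle with the cotangent bundle, and the field with $\pm\partial|\zeta|^2$. So this Euler number is $-\chi(\tilde\Sigma)=2(d+g-1)$. Using (b), we obtain
$$(d^2-2d)-(2w-d)=4n+2(d+g-1).$$
Thus $2n=N_d-g-w$, that is, $n=\kappa$.
\end{proof}

\section{Knots near trees of lines (proof of Proposition 1 and Theorem 2(b))}

We represent oriented real lines by Pl\"ucker vectors in $\Lambda$. A pair of disjoint lines $L,L'$ is \emph{positive} or \emph{negative} according to the sign of $\langle L,L'\rangle$. A \emph{tree} is a union of oriented lines, no three through a point, whose intersection graph is a tree. The next lemma is a case of Bj\"orklund's gluing \cite{Bj}.

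\begin{lemma}\label{glue}
Consider a tree of $d$ lines with $\kappa$ negative pairs. Its oriented smoothing is realized by a rational knot of degree $d$ with $w=N_d-2\kappa$, arbitrarily $C^1$-close to the tree away from the nodes.
\end{lemma}

\begin{proof}
Attach the lines one at a time. To attach the line from $f(t_0)$ to $p$ to a parametrized curve $f$, pass to $(t-t_0)f(t)+\varepsilon p$ with small real $\varepsilon$. The sign of $\varepsilon$ selects the smoothing. Then move the remaining lines slightly to restore their incidences.

In a generic projection, each of the $\binom d2-(d-1)=N_d$ disjoint pairs gives a crossing, whose sign is that of the pair. By the genus formula the projected curve has no other singularities. So the space curve is smooth and has the stated writhe.
\end{proof}

Let $C_0=\{\zeta_2=0\}$ and $C_\infty=\{\zeta_1=0\}$. The functions
$$\vartheta=\arg(\zeta_2/\zeta_1),\qquad u=\zeta_2/\bar\zeta_1$$
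identify $\RP^3\setminus(C_0\cup C_\infty)$ with $S^1\times\C^*$. The hyperboloid $|u|=1$ is ruled by the \emph{vertical} lines $\vartheta=\mathrm{const}$ and the \emph{horizontal} lines $u=\mathrm{const}$. Orient both families by increasing $\arg\zeta_1$. The vertical lines are Hopf fibers and are pairwise positive. The horizontal lines are their mirror images and are pairwise negative.

These lines lift to the classes $(1,1)$ and $(1,-1)$ on the Clifford torus. So the oriented smoothing of a grid of $a$ horizontal and $d-a$ vertical lines is $T_{proj}(d,d-2a)$. When $a=1$, moving the horizontal line to $C_0$ through the lines $u=\mathrm{const}$ gives the Hopf link instead. This exhibits the $d-1$ band moves used in Corollary \ref{cob}.

\begin{proof}[Proof of Proposition \ref{range}]
Take one horizontal line and vertical lines $V_0,\dots,V_{d-18}$. In a suitable basis of $\Lambda$, the lines near $V_0$ are
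$$(1,\ y,\ y_1^2+y_2^2-y_3^2-y_4^2),\qquad y\in\R^4\text{ small}.$$
Take the eight lines for which one coordinate of $y$ is $\pm\varepsilon$ and the others vanish, and perturb them generically. The cone they span contains $V_0$ in its interior. Join each of them to $V_0$ by a generic line close to $V_0$. Then reverse the orientation of $V_0$.

We get a tree of $d$ lines. The sixteen new lines form positive pairs with $V_1,\dots,V_{d-18}$, so there are at most $d+O(1)$ negative pairs. The lines of the tree positively span $\Lambda$. Hence so do the oriented tangent lines of the knot given by Lemma \ref{glue}, and $\Omega(f,f')$ cannot have constant sign for a non-zero $2$-form $\Omega$.
\end{proof}

We now construct the knots of Theorem \ref{many}. Fix $a\ge2$ and put $n=d-a-1$. Let $H_k$, $k\in\Z/a$, be the horizontal line $u=u_k=e^{2\pi ik/a}$. Let $V_1,\dots,V_n,V_0$ be vertical lines, met in this cyclic order by the horizontal ones.

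Given $\epsilon\in(\Z/a)^n$, replace $V_j$, $j\ge1$, by the line with Pl\"ucker vector
$$V_j'=V_j-\delta H_{\epsilon_j},\qquad 0<\delta\ll1.$$
It still meets $H_{\epsilon_j}$. For $k\ne\epsilon_j$ we have $\langle V'_j,H_k\rangle=-\delta\langle H_{\epsilon_j},H_k\rangle>0$. Thus $V_0$, the $H_k$ and the $V_j'$ form a tree whose only negative pairs are the pairs of horizontal lines. Lemma \ref{glue} gives a rational knot $K_\epsilon$ of degree $d$ with
$$w(K_\epsilon)=N_d-a(a-1).$$

Each $V_j'$ is tangent to the hyperboloid, so it lies on one side of it. By rotational symmetry this side is the same for all $j$.

\begin{proof}[Proof of Theorem \ref{many}(b)]
Take $a=2$ and $\epsilon=(0,1,0,1,\dots)$. The diagram of $K_\epsilon$ on the hyperboloid has $n=d-3$ positive crossings, one on each $V_j$, $j\ge1$. Consecutive crossings are opposite corners of a cell of the grid, and that cell is a bigon of the diagram. These bigons form a chain. Hence $K_\epsilon$ is obtained from $T_{proj}(d,d-4)$ by inserting $d-3$ positive half-twists in two parallel strands.

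Up to four band moves, $\tilde K_\epsilon$ is therefore the split union of $T(d,d-4)$ and two copies of $T(2,d-3)$. Let $\sigma$ be the link signature, normalized by $\sigma(T(2,m))=m-1$. An oriented cobordism of Euler characteristic $\chi$ without closed components, between links with boundedly many components, changes $\sigma$ by at most $-\chi+O(1)$, see \cite{Mu}. So
$$\sigma(\tilde K_\epsilon)=\sigma(T(d,d-4))+2d+O(1).$$

By \cite[Theorem 5.2]{GLM}, for $0\le j<m$ the sum
$$\sigma(T(m+j,m))+\sigma(T(m,m-j))$$
equals $m^2-1$ if $m$ is odd and $m^2-2$ if $m$ is even. For fixed even $j>0$, this recursion gives $\sigma(T(d,d-j))=d(d-j)/2+O(1)$. Consequently
$$\sigma(\tilde K_\epsilon)-\sigma(T(d,d-2))=d+O(1).$$
A cobordism of genus $\gamma$ in $\RP^3\times[0,1]$ lifts to one with $\chi=-4\gamma$. Hence $\gamma\ge d/4-O(1)$.
\end{proof}

\section{Exponentially many isotopy types (proof of Theorem 2(a))}

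Constants in this section depend on $a$. Let $F=\C^*\setminus\{u_0,\dots,u_{a-1}\}$, and let $\Gamma$ be the group of mapping classes of $F$ that fix the punctures $0$ and $\infty$. We use \cite{FM} for standard facts on these groups. Interchanging the roles of $0$ and $\infty$ if necessary, assume that the $V_j'$ lie in $|u|\ge1$.

After a small isotopy, $K_\epsilon$ is a closed $a$-strand braid in $S^1\times\C^*$. At $V_j'$, the point $u_{\epsilon_j}$ travels once around the unit circle, passing outside the other points. Call this mapping class $x_{\epsilon_j}$. At $V_0$, all the points undergo the rotation $\tau$ by $2\pi/a$. So
$$Y_\epsilon=\RP^3\setminus(K_\epsilon\cup C_0\cup C_\infty)$$
is the mapping torus of $\psi_\epsilon=x_{\epsilon_1}\cdots x_{\epsilon_n}\tau\in\Gamma$.

\begin{lemma}\label{conj}
The group $G=\langle x_0,\tau\rangle$ contains two pseudo-Anosov classes with distinct fixed laminations. Each conjugacy class of $\Gamma$ contains $\psi_\epsilon$ for only $O(d)$ sequences $\epsilon$.
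\end{lemma}

\begin{proof}
The class $x_k$ is a Dehn twist about the curve surrounding the ray from $u_k$ to $\infty$. Equivalently, it pushes $\infty$ around $u_k$ along this ray. By the Birman exact sequence, the $x_k$ freely generate the kernel of the homomorphism $\Gamma\to\Gamma'$ that forgets $\infty$. This kernel is normal, and it contains pseudo-Anosov classes by Kra's theorem. This proves the first claim.

Conjugation by $\tau$ permutes the $x_k$ cyclically, so $G=\langle x_0\rangle*\langle\tau\rangle\cong\Z*\Z/a$. Every $\psi_\epsilon$ maps to $\tau$ in $\Gamma'$. The centralizer of $\tau$ in $\Gamma'$ is finite: it preserves the fixed set of $\tau$ in Teichm\"uller space, and this set is one point because the quotient sphere has three marked points. Hence the $\psi_\epsilon$ in one conjugacy class of $\Gamma$ fall into $O(1)$ conjugacy classes of $G$.

In $G$, the element $\psi_\epsilon$ is conjugate to $x_0\tau^{j_1}\cdots x_0\tau^{j_n}$, where $j_1,\dots,j_{n-1}$ record the successive differences of $\epsilon$. By the conjugacy theorem for free products, the class determines $(j_1,\dots,j_n)$ up to a cyclic shift. This leaves at most $an$ sequences $\epsilon$.
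\end{proof}

We use three known results. The \emph{normalized length} of a slope on a cusp torus is its length divided by the square root of the area of the torus.

\begin{itemize}
\item[(M)] (Maher \cite[Theorem 1.1]{Ma}.) Consider a random walk on the mapping class group of $F$ whose steps generate a group containing two pseudo-Anosov classes with distinct fixed laminations. For any constant $D$, the probability that its $n$-th position moves some vertex of the curve graph by at most $D$ tends to $0$.

\item[(FS)] (Futer and Schleimer \cite[Theorem 1.5]{FS}.) Let $\psi$ be a pseudo-Anosov class fixing a puncture of $F$. Let $\bar d$ be its stable translation length on the graph of arcs with an end at that puncture. In the mapping torus, the corresponding maximal cusp torus has area at most $9\chi(F)^2\bar d$. Every slope on it, other than the boundary of the fiber, is longer than $\bar d/(536\chi(F)^4)$.

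\item[(HK)] (Hodgson and Kerckhoff \cite{HK}; see also \cite{FPS}.) For every $\varepsilon>0$ there is $L$ with the following property. Fill two cusps of an orientable finite-volume hyperbolic $3$-manifold along slopes of normalized length at least $L$. Then the result is hyperbolic, and the two cores are isotopic to closed geodesics shorter than $\varepsilon$.
\end{itemize}

Fix $\varepsilon$ much smaller than the Margulis constant, and call a closed geodesic \emph{short} if it is shorter than $\varepsilon$.

\begin{lemma}\label{short}
For large $d$ there are at least $a^{n-1}/2$ sequences $\epsilon$ such that $\RP^3\setminus K_\epsilon$ is hyperbolic and $C_0\cup C_\infty$ is isotopic in it to a pair of short geodesics.
\end{lemma}

\begin{proof}
Consider the random walk with steps uniformly distributed on $\{x_0\tau^j:j\in\Z/a\}$. Its $n$-th position is uniformly distributed on the $a^n$ elements $x_{\epsilon_1}\cdots x_{\epsilon_n}\tau^j$ with $\epsilon_1=0$. A fraction $1/a$ of them are of the form $\psi_\epsilon$.

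The curve graph is Gromov hyperbolic, so minimal displacement and stable translation length on it differ by a bounded amount. By Lemma \ref{conj} and (M), for large $d$ at least half of these $\psi_\epsilon$ have stable translation length above any prescribed constant. They are pseudo-Anosov, so $Y_\epsilon$ is hyperbolic by Thurston's theorem.

Sending an arc to the essential boundary curves of a neighborhood of the arc and its ends is an equivariant, coarsely Lipschitz map to the curve graph. So $\bar d$ is also as large as we please, at both $0$ and $\infty$.

The meridians of $C_0$ and $C_\infty$ go once around the base circle, so they are not boundaries of the fiber. By (FS), their normalized lengths are at least a constant times $\sqrt{\bar d}$. Now apply (HK).
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}(a)]
We bound the number of sequences from Lemma \ref{short} that give one knot type. Let $X$ be the complement of that knot.

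The word $\psi_\epsilon$ has length $O(d)$, so $Y_\epsilon$ has a layered ideal triangulation with $O(d)$ tetrahedra. Volume decreases under filling, so $X$ has volume $O(d)$. The Margulis tubes of the primitive short geodesics are disjoint, and their volumes are bounded below. Hence $X$ has $O(d)$ such geodesics.

By Mostow--Prasad rigidity, each of our sequences gives an isometry from $\RP^3\setminus K_\epsilon$ to $X$ that preserves the orientation and the meridian slope. The images of $C_0$ and $C_\infty$ form an ordered pair of oriented short geodesics. There are $O(d^2)$ such pairs.

Suppose that $\epsilon$ and $\epsilon'$ give the same pair. Then there is an orientation-preserving homeomorphism $Y_\epsilon\to Y_{\epsilon'}$ that respects the meridian slope of the knot and the oriented meridians of $C_0$ and $C_\infty$. These three meridians generate $H_1(Y_\epsilon;\mathbb Q)$, and $d\vartheta$ has zero period on the first. So the homeomorphism preserves the class $[d\vartheta]$. Fibrations in the same cohomology class are isotopic, so $\psi_\epsilon$ and $\psi_{\epsilon'}$ are conjugate in $\Gamma$.

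By Lemma \ref{conj}, each knot type therefore arises from $O(d^3)$ of our sequences. By Lemma \ref{short}, there are at least $c_a\,a^d/d^3$ types.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D.~Agostini, M.~Kummer, \emph{Ulrich sheaves, the arithmetic writhe and algebraic isotopies of space curves}, arXiv:2307.07543.

\bibitem{Ba} A.~Barvinok, \emph{Problems of distance geometry and convex properties of quadratic maps}, Discrete Comput. Geom. 13 (1995).

\bibitem{Be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983).

\bibitem{Bj} J.~Bj\"orklund, \emph{Real algebraic knots of low degree}, J. Knot Theory Ramifications 20 (2011).

\bibitem{FM} B.~Farb, D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{F} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

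\bibitem{FPS} D.~Futer, J.~Purcell, S.~Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. 26 (2022).

\bibitem{FS} D.~Futer, S.~Schleimer, \emph{Cusp geometry of fibered 3-manifolds}, Amer. J. Math. 136 (2014).

\bibitem{GLM} C.~Gordon, R.~Litherland, K.~Murasugi, \emph{Signatures of covering links}, Canad. J. Math. 33 (1981).

\bibitem{HK} C.~Hodgson, S.~Kerckhoff, \emph{The shape of hyperbolic Dehn surgery space}, Geom. Topol. 12 (2008).

\bibitem{Ma} J.~Maher, \emph{Random walks on the mapping class group}, Duke Math. J. 156 (2011).

\bibitem{MO0} G.~Mikhalkin, S.~Orevkov, \emph{Real algebraic knots and links of small degree}, J. Knot Theory Ramifications 25 (2016).

\bibitem{MO1} G.~Mikhalkin, S.~Orevkov, \emph{Topology of maximally writhed real algebraic knots}, Dokl. Akad. Nauk 478 (2018), 141--144; arXiv:1708.03971.

\bibitem{MO2} G.~Mikhalkin, S.~Orevkov, \emph{Maximally writhed real algebraic links}, Invent. Math. 216 (2019), 125--152.

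\bibitem{MO3} G.~Mikhalkin, S.~Orevkov, \emph{Rigid isotopy of maximally writhed links}, arXiv:1902.03910.

\bibitem{MO4} G.~Mikhalkin, S.~Orevkov, \emph{On osculating framing of real algebraic links}, arXiv:1812.01563.

\bibitem{Mu} K.~Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. 117 (1965).

\bibitem{R} L.~Rudolph, \emph{Algebraic functions and closed braids}, Topology 22 (1983).

\bibitem{SV} E.~Shamovich, V.~Vinnikov, \emph{Livsic-type determinantal representations and hyperbolicity}, Adv. Math. 329 (2018).

\bibitem{V} O.~Viro, \emph{Encomplexing the writhe}, Amer. Math. Soc. Transl. Ser. 2, 202 (2001); arXiv:math/0005162.

\end{thebibliography}

\end{document}
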